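\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Div}{{\rm Div}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\dv}{{\rm div}}
\newcommand{\res}{{\rm res}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[Projectors and Traces]{Projectors and Traces on Open Varieties}
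\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give short proofs of two theorems of Bloch and Esnault on a smooth open variety $U$. The algebraicity of the K\"unneth projector onto $H^1(U)$ is reduced to comparing the divisors of two rational functions. For a normal crossings boundary, the trace of an open correspondence is written as an explicit sum of intersection numbers, which shows without motives that it is an integer independent of $\ell$.
\end{abstract}
\maketitle

\section{Introduction}

Fix a smooth projective variety $X$ over an algebraically closed field, a dense open subset $U$, and its complement $D$. A classical construction with the Picard variety shows that the K\"unneth projector onto $H^1(X)$ is algebraic, \cite{Kl}, \cite{Mu}. The main theorem of Bloch and Esnault \cite[Theorem 2.8]{BE} extends this to $H^1(U)$. The projector is then given by a cycle $\Gamma$ on $X\times U$ with a partial trivialization at infinity, that is, with rational functions $f_\mu$ indexed by the homologically trivial divisors $\mu$ supported on $D$. Their proof, the only one we know of, constructs a quotient of a generalized Jacobian, a Chern class for its Poincar\'e bundle, and a map from $U$ to this quotient. It computes the resulting endomorphism on two graded pieces of $H^1(U)$, and uses Deligne's weights to exclude a map from one piece to the other.

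In Section \ref{sec2} we treat all of $H^1(U)$ at once, with no generalized Jacobians and no weights. A class modulo $n$ is a rational function $g$ with divisor $\mu+nE$, and $\Gamma$ acts on $g$ by a norm. Comparing divisors gives
\[
\Gamma_*g={\rm const}\cdot g^N f_\mu f_E^{\,n}
\]
for a fixed integer $N$ and some function $f_E$. Read modulo $n$-th powers, this is the theorem. The cycle is the classical one, and the choice of the $f_\mu$ is that of \cite{BE}. Describing $H^1(U)$ by pairs $(\mu,E)$ is familiar from the theory of $1$-motives, \cite[\S10]{De}, \cite{BS}, although no result of that theory is needed.

Section \ref{sec3}, which is independent of Section \ref{sec2}, concerns the other theorem of the same paper, \cite[Theorem 3.3 and Proposition 3.4]{BE}: if $D$ has strict normal crossings, the trace of an open correspondence is an integer independent of $\ell$. Bloch and Esnault deduce this from Levine's duality for relative motives \cite{Le}. Independence of $\ell$ has also been derived, in greater generality, from Fujiwara's trace formula \cite{Mi} and from weight complexes of Voevodsky motives \cite[\S8.4]{Bo}. We obtain the theorem from one blow-up, one explicit map of complexes, and the Lefschetz formula for smooth projective varieties. The outcome is a formula for the trace. Such formulas were known under extra hypotheses at infinity, \cite[Theorem 3.9]{BE}, \cite[\S2.3]{KS}; we have not found the general one in the literature. Computing a trace by cycles on the strata is the method of \cite[Theorem 3.9]{BE} and, for semistable degenerations, of \cite{Sa}.

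\section{The projector onto $H^1$}\label{sec2}

Let $X$ be smooth, connected and projective of dimension $d\ge1$ over an algebraically closed field $k$, with function field $K$. Nothing is assumed about the proper closed subset $D=X\setminus U$. We use $\Q_\ell$-cohomology, with $\ell$ invertible in $k$. The constructions below also make sense in Betti cohomology when $k=\C$, and the result follows there by the comparison theorem.

Write $\Div^0(X)$ for the group of homologically trivial divisors, and $M\subset\Div^0(X)$ for the subgroup of those supported on $D$. We recall two standard facts.

(a) The group $\NS(X)$ is finitely generated, and $\NS(X)\otimes\Z_\ell$ injects into $H^2(X,\Z_\ell(1))$. Hence $\Div^0(X)$ consists of the divisors whose class in $\NS(X)$ is torsion, and the localization sequence gives a residue map
\[
\res: H^1(U,\Z_\ell(1))\to M\otimes\Z_\ell .
\]

(b) Let $V\subset X$ be dense open and let $n$ be a power of $\ell$. By Kummer theory, $H^1(V,\Z/n(1))$ is the subgroup of $K^\times/K^{\times n}$ formed by the functions whose divisor on $V$ is divisible by $n$. Residues are orders of vanishing modulo $n$. The inverse limit of these groups is $H^1(V,\Z_\ell(1))$; in particular $H^1(U)\subset H^1(V)$ for $V\subset U$.

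Choose a smooth connected linear section $i:C\hookrightarrow X$ of dimension $1$ which meets $U$, and put $\delta=C\cap D$. Call a divisor $\Xi=\sum m_s\Xi_s$ on $C\times X$ \emph{admissible} if every component $\Xi_s$ dominates both factors and the class of $\Xi$ lies in $H^1(C)\otimes H^1(X)(1)$. The $d$-cycle $\Gamma=(i\times1)_*\Xi$ then has a single K\"unneth component, of type $(2d-1,1)$. It acts on divisors $E$ whose support does not contain $C$, and on functions $g$ which are units at the generic point of $C$:
\begin{gather*}
\Gamma_*E=pr_{2*}(\Gamma\cdot(E\times X))=\sum_c n_c\,\Xi|_{\{c\}\times X},
\quad\text{where } i^*E=\sum_c n_c\,c,\\
\Gamma_*g=\prod_s {\rm Norm}_{k(\Xi_s)/K}(g|_C)^{m_s}.
\end{gather*}
The divisor of a norm is the direct image of the divisor \cite[Proposition 1.4]{Fu}, so
\begin{equation}\label{norm}
\dv(\Gamma_*g)=\Gamma_*\dv(g).
\end{equation}
The first lemma is the classical construction, with its proof.

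\begin{lem}\label{picard}
There are an admissible $\Xi$ and an integer $N\ge1$ such that $\Gamma_*E$ is linearly equivalent to $NE$ for all $E\in\Div^0(X)$ whose support does not contain $C$.
\end{lem}

\begin{proof}
Let $P=\Pic^0(X)_{\rm red}$, and let $J$ be the Jacobian of $C$. By weak Lefschetz $H^1(X)\to H^1(C)$ is injective, so $i^*:P\to J$ has finite kernel. By Poincar\'e reducibility there is a homomorphism $r:J\to P$ such that $r\circ i^*$ is multiplication by some $N\ge1$. After multiplying $r$ and $N$ by the order of $\NS(X)_{\rm tors}$, we have $r(i^*E)=NE$ in $\Pic(X)$ for all $E\in\Div^0(X)$.

Fix $c_0\in C$ and $x_0\in X$. Pull back the Poincar\'e bundle on $P\times X$, normalized at $x_0$, along $c\mapsto r(c-c_0)$. The resulting bundle $\sL$ on $C\times X$ is trivial on $\{c_0\}\times X$ and on $C\times\{x_0\}$, so its class lies in $H^1(C)\otimes H^1(X)(1)$. By Bertini, $\sL=\sO(\Xi_1-\Xi_2)$ with $\Xi_1,\Xi_2$ integral and very ample. These meet every fibre of both projections, so $\Xi=\Xi_1-\Xi_2$ is admissible. Since $\sum n_c=0$, the class of $\Gamma_*E$ is $\sum n_c\,r(c-c_0)=r(i^*E)=NE$.
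\end{proof}

Let $\Xi$ be admissible. A \emph{partial trivialization} of $\Gamma$ is a homomorphism $M\to K^\times$, $\mu\mapsto f_\mu$, such that
\begin{equation}\label{partial}
pr_{2*}(\Gamma\cdot(\mu\times U))=\dv(f_\mu)\quad\text{on }U .
\end{equation}
We spell out the class defined by $(\Gamma,\{f_\mu\})$. Choose a dense open $V\subset U$ over which the $f_\mu$ are units and the $\Xi_s$ are finite, flat and disjoint from $\delta\times X$. Then $\Xi$ has a class in $H^2(C\times V,\delta\times V)(1)$. This class lies in $H^1(C,\delta)\otimes H^1(V)(1)$, because $H^j(C,\delta)\to H^j(C)$ is injective for $j=0,2$. So the relative class of $\Gamma$ lies in $H^{2d-1}_c(U)\otimes H^1(V)(d)$, and it acts as zero on $H^j(U)$ for $j\ne1$. Its action $\Gamma_*:H^1(U)\to H^1(V)$ is pullback to the $\Xi_s$ followed by the trace. On Kummer classes the trace is the norm, so this action is $g\mapsto\Gamma_*g$.

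The functions $f_\mu$ remove the poles of $\Gamma_*a$ along $U\setminus V$. Let $(f_\mu)\in H^1(V,\Z_\ell(1))$ be the Kummer class, extend $\mu\mapsto(f_\mu)$ linearly to $M\otimes\Z_\ell$, and set
\begin{equation}\label{Phi}
\Phi(a)=\Gamma_*a-(f_{\res\,a}),\qquad a\in H^1(U,\Z_\ell(1)).
\end{equation}

\begin{lem}\label{kummer}
Let $n$ be a power of $\ell$, and let $\mu\in M$ be congruent to $\res\,a$ modulo $n$. Then $a$ is represented modulo $n$ by a function $g$ with
\[
\dv(g)=\mu+nE,
\]
where $E\in\Div^0(X)$ and the support of $E$ does not contain $C$. The class $\Phi(a)$ is represented modulo $n$ by $\Gamma_*g/f_\mu$, and it lies in $H^1(U,\Z_\ell(1))$.
\end{lem}

\begin{proof}
Modulo $n$, the class $a$ is a line bundle on $U$ with trivialized $n$-th power. Take a section generating it at the generic point of $C$, and let $g$ be the $n$-th power of this section. By (b), $\dv(g)-\mu=nE$ for a divisor $E$ on $X$. It is homologically trivial because $nE$ is, and it is zero near the generic point of $C$ because $\dv(g)$ and $\mu$ are. By \eqref{Phi}, $\Phi(a)$ is represented by $\Gamma_*g/f_\mu$. By \eqref{norm} and \eqref{partial}, the divisor of this function on $U$ is $n\Gamma_*E$. As $n$ is arbitrary, (b) shows that $\Phi(a)$ comes from $U$.
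\end{proof}

Thus the data $(\Gamma,\{f_\mu\})$ define a class
\[
\Phi\in{\rm End}\,H^1(U)=H^{2d-1}_c(U)\otimes H^1(U)(d).
\]

\begin{thm}[{\cite[Theorem 2.8]{BE}}]\label{main}
The cycle $\Gamma$ of Lemma \ref{picard}, restricted to $X\times U$, has a partial trivialization $\{f_\mu\}$ for which $\Phi$ is multiplication by $N$. Hence $\frac1N(\Gamma,\{f_\mu\})$ defines the class in $H^{2d-1}_c(U)\otimes H^1(U)(d)$ which is the identity on $H^1(U)$.
\end{thm}

\begin{proof}
For each $E$ as in Lemma \ref{picard}, choose $f_E\in K^\times$ with
\[
\dv(f_E)=\Gamma_*E-NE .
\]
On the free group $M$ we can make this choice multiplicatively. Each $\mu\in M$ vanishes on $U$, so the $f_\mu$ satisfy \eqref{partial}. Now let $a,n,\mu,g,E$ be as in Lemma \ref{kummer}. By \eqref{norm},
\[
\dv(\Gamma_*g)=\Gamma_*\mu+n\Gamma_*E=\dv\bigl(g^Nf_\mu f_E^{\,n}\bigr).
\]
Since $X$ is projective, the two functions differ by a constant, and constants are $n$-th powers. So $\Gamma_*g/f_\mu=g^N$ in $K^\times/K^{\times n}$. This says that $\Phi(a)\equiv Na$ modulo $n$ for every $n$, whence $\Phi(a)=Na$.
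\end{proof}

The same division by $N$ is needed in \cite[Lemma 2.7]{BE}.

\begin{rmk}
Formula \eqref{Phi} gives the class used in \cite{BE}. There $C$ is general, and one takes the Chern class of $\sO(\Xi)$ with the trivializations of the bundles $\sO(\Gamma_*\mu)|_U$ supplied by the $f_\mu$. By (b) we may compare the two classes on a small $V$. On $V$ the Chern class can be computed from any trivialization along $\delta\times V$ which induces the given ones. After replacing the data by a multiple, pick a rational function $h$ on the curve $C_K$, invertible along $\delta$, with $h(i^*\mu)=f_\mu$ for all $\mu\in M$. The canonical section of $\sO(\Xi-\dv\,h)$ is such a trivialization, so the Chern class acts as the divisor $\Xi-\dv\,h$. For $g$ as in Lemma \ref{kummer}, Weil reciprocity gives $(\dv\,h)_*g\equiv h(i^*\mu)=f_\mu$ modulo $n$-th powers. Hence this action is \eqref{Phi}.
\end{rmk}

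\section{Traces of open correspondences}\label{sec3}

Now let $X$ be smooth and projective of pure dimension $d$ over an algebraically closed field, and let $D=D_1+\dots+D_m$ be a divisor with strict normal crossings. For $I\subset\{1,\dots,m\}$ put $D_I=\bigcap_{i\in I}D_i$, with $D_\emptyset=X$, and let $\Delta_I$ be the diagonal of $D_I$. We use $\ell$-adic or Betti cohomology, call the coefficient field $\Lambda$, and omit Tate twists.

An \emph{open correspondence} is a $d$-cycle $\Gamma$ on $U\times U$ whose components are proper over the second factor. It acts on $H^*_c(U)$ by $\Gamma_*=p_{1*}p_2^*$, that is,
\begin{equation}\label{action}
\int_U x\cup\Gamma_*y=\int_\Gamma p_1^*x\cup p_2^*y,\qquad x\in H^*(U),\ y\in H^*_c(U).
\end{equation}
We write $\Tr$ for the alternating sum of the traces. By linearity we may take $\Gamma$ to be a subvariety, with closure $\bar\Gamma$ in $X\times X$. The difficulty is that $\bar\Gamma$ need not respect the individual $D_i$. We record how it mixes them by a matrix of divisors.

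\begin{lem}\label{matrix}
There are a blow-up $S\to\bar\Gamma$, trivial over $\Gamma$, with projections $p,q:S\to X$, and effective Cartier divisors $A_{ij}$ on $S$ such that
\begin{equation}\label{A}
p^*D_i=\sum_jA_{ij},\qquad |A_{ij}|\subset q^{-1}(D_j).
\end{equation}
\end{lem}

\begin{proof}
Let $\mathfrak a_i$ and $\mathfrak b_j$ be the ideals of $p_1^*D_i$ and $p_2^*D_j$ on $\bar\Gamma$. Properness means that $p_1^{-1}(D)\subset p_2^{-1}(D)$ on $\bar\Gamma$, so $(\mathfrak b_1\cdots\mathfrak b_m)^n\subset\mathfrak a_i$ for large $n$ and all $i$. Blow up the product of the ideals $\mathfrak a_i+(\mathfrak b_1\cdots\mathfrak b_j)^n$, for $1\le i\le m$ and $0\le j\le m$. On $S$ these ideals define Cartier divisors
\[
0=B_{i0}\le B_{i1}\le\dots\le B_{im}=p^*D_i ,
\]
and $B_{ij}=B_{i,j-1}$ away from $q^{-1}(D_j)$. Take $A_{ij}=B_{ij}-B_{i,j-1}$.
\end{proof}

Every monomial of the minor $\det(A_{ij})_{i,j\in I}$ is a product of divisors whose supports meet inside $p^{-1}(D_I)\cap q^{-1}(D_I)$. Intersection with Cartier divisors \cite[Chapter 2]{Fu} therefore defines
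\[
Z_I=(p,q)_*\bigl(\det(A_{ij})_{i,j\in I}\cdot[S]\bigr)\in CH_{d-|I|}(D_I\times D_I),\qquad Z_\emptyset=\bar\Gamma .
\]

\begin{thm}\label{trace}
For any $S$ and $A_{ij}$ as in Lemma \ref{matrix},
\[
\Tr(\Gamma_*)=\sum_I(-1)^{|I|}\deg(Z_I\cdot\Delta_I).
\]
In particular the trace of an open correspondence, defined over any field, is an integer which depends neither on $\ell$ nor, in Betti cohomology, on the complex embedding.
\end{thm}

The second assertion follows from the first: work over an algebraic closure, and note that intersection numbers do not change under field extension.

For the proof we use the filtered derived category \cite[Chapter V]{Il} of sheaves of $\Lambda$-modules, on the pro-\'etale site \cite{BhS} in the $\ell$-adic case. Filtrations are finite and decreasing, and $\Lambda$ itself has only $\gr^0$. We write $\Lambda_Y$ for the constant sheaf on a closed subset $Y$. Two filtered complexes on $X$ are needed.

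The first is the Mayer--Vietoris complex $\sC$. It is the exterior algebra on $\bigoplus_j\Lambda_{D_j}e_j$, where $e_j$ has degree $1$, and its differential is left multiplication by $e=\sum e_j$. It resolves the extension by zero of $\Lambda_U$, and we filter it by degree.

For the second, recall that a class in $H^2_Y(X)$ is a morphism $\Lambda_Y[-2]\to\Lambda$. Represent it by a cocycle $c$, supported on $Y$, in an injective resolution $\sI$ of $\Lambda$. Its cone is
\[
\sI\oplus\Lambda_Y\theta,\qquad \deg\theta=1,\quad d\theta=c,
\]
filtered with $\gr^0=\sI$ and $\gr^{-1}=\Lambda_Y\theta$. Up to isomorphisms inducing the identity on the graded pieces, the cone depends only on the class and commutes with pullback. Let $\sK_i$ be the cone of $\cl(D_i)\in H^2_{D_i}(X)$, with generator $\theta_i$, and put $\sK=\bigotimes_i\sK_i$. Both $\sK$ and $\sC$ restrict to $\Lambda$ on $U$, and
\[
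\gr^{-r}\sK=\bigoplus_{|I|=r}\Lambda_{D_I}\theta_I,\qquad
\gr^{r}\sC=\bigoplus_{|J|=r}\Lambda_{D_J}e_J ,
\]
where $\theta_I$ and $e_J$ are products in increasing order.

\begin{prop}\label{pairing}
Let $p,q:S\to X$ and $A_{ij}$ satisfy \eqref{A}. There is a filtered morphism
\[
\psi:p^*\sK\otimes q^*\sC\to\Lambda_S
\]
which is the identity over $q^{-1}(U)$, and such that $\gr^0\psi$ is given on the summand $\theta_I\otimes e_J$, $|I|=|J|=r$, by the class
\[
(-1)^{r(r-1)/2}\det\bigl(\cl(A_{ij})\bigr)_{i\in I,j\in J}\in H^{2r}_{p^{-1}(D_I)\cap q^{-1}(D_J)}(S).
\]
\end{prop}

\begin{proof}
Let $\sI$ be an injective resolution of $\Lambda_S$, and let $c_{ij}$ be a cocycle in $\sI$, supported on $|A_{ij}|$, which represents $\cl(A_{ij})$. By \eqref{A} we may take $p^*\sK_i=\sI\oplus\Lambda_{p^{-1}(D_i)}\theta_i$ with $d\theta_i=\sum_jc_{ij}$. Define $\psi_i:p^*\sK_i\otimes q^*\sC\to\sI$ to be zero on the subcomplex $F^1$, and on the remaining terms by
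\[
u\otimes1\mapsto u\quad(u\in\sI),\qquad \theta_i\otimes1\mapsto0,\qquad\theta_i\otimes e_j\mapsto c_{ij}.
\]
The last rule makes sense because $c_{ij}$ is supported on $p^{-1}(D_i)\cap q^{-1}(D_j)$. This is a chain map: $d(u\otimes1)\equiv du\otimes1$ and $d(\theta_i\otimes e_j)\equiv0$ modulo $F^1$, while
\[
d(\theta_i\otimes1)=\sum_jc_{ij}\otimes1-\sum_j\theta_i\otimes e_j
\]
is sent to $0$. It is filtered because it kills $F^1$.

Let $\sC\to\sC^{\otimes m}$ be the map of graded algebras which sends $e_j$ to $\sum_ie_j^{(i)}$, where the superscript names the tensor factor. It sends $e$ to $\sum_ie^{(i)}$, so it is a chain map. Define $\psi$ as the composite
\[
p^*\sK\otimes q^*\sC\longrightarrow\bigotimes_i\,(p^*\sK_i\otimes q^*\sC)\xrightarrow{\ \otimes\psi_i\ }\Lambda_S .
\]
It is the identity over $q^{-1}(U)$. The image of $\theta_I\otimes e_J$ under the first arrow is a sum over all maps $\tau:J\to\{1,\dots,m\}$, in which $e_j$ is placed in the factor $\tau(j)$. Since $\gr\,\psi_i$ is nonzero only on $u\otimes1$ and on the $\theta_i\otimes e_j$, only the bijections $\tau:J\to I$ contribute. Sorting the $e_j$ according to $\tau(j)$ gives the sign of $\tau$, and interleaving them with the $\theta_i$ gives $(-1)^{r(r-1)/2}$. What remains is $\prod_{j\in J}\cl(A_{\tau(j)j})$, and the sum over $\tau$ is the determinant.
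\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
Let $P$ and $Q$ be the filtered complexes of derived global sections of $\sK$ and $\sC$, so that $H^*(Q)=H^*_c(U)$. The morphism $\psi$, followed by integration over $S$, gives a filtered pairing
\[
\beta:P\otimes Q\to\Lambda[-2d].
\]
Proposition \ref{pairing} also applies to the diagonal: take $S=X$, $p=q={\rm id}$, $A_{ii}=D_i$, and $A_{ij}=0$ for $i\ne j$. Call the resulting pairing $\beta_0$.

The complex $q^*\sC$ is acyclic outside $q^{-1}(U)=\Gamma$, where $\psi$ is the identity, and likewise for the diagonal. So on cohomology \eqref{action} gives
\begin{equation}\label{total}
\beta(x,y)=\int_\Gamma p_1^*(x|_U)\cup p_2^*y=\beta_0(x,\Gamma_*y).
\end{equation}
On the graded pieces, for $x\in H^*(D_I)$ and $y\in H^*(D_J)$ with $|I|=|J|=r$, we have
\begin{equation}\label{graded}
\gr\,\beta(x\theta_I,ye_J)=\pm\int_Sp^*x\cup q^*y\cup\det\bigl(\cl(A_{ij})\bigr)_{i\in I,j\in J}.
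\end{equation}
The sign depends only on $r$ and the degrees of $x$ and $y$, so it is the same for $\beta$ and $\beta_0$. The cycle class map turns intersection with a Cartier divisor into cap product with its class with supports (\cite[\S19.1]{Fu}, \cite{La}). Hence for $I=J$ the integral in \eqref{graded} equals $\int_{Z_I}p_1^*x\cup p_2^*y$.

For $\beta_0$ the determinant is $0$ if $I\ne J$, and is the class of $D_I$ if $I=J$. Thus $\gr\,\beta_0$ is, with the above signs, the orthogonal sum of the Poincar\'e pairings of the $D_I$. It follows that $\beta_0:Q\to P^\vee[-2d]$ is an isomorphism in the filtered derived category, and $\varphi=\beta_0^{-1}\beta$ is a filtered endomorphism of $Q$. By \eqref{total}, $\varphi$ induces $\Gamma_*$ on $H^*_c(U)$. By \eqref{graded}, the diagonal block of $\gr\,\varphi$ on $H^*(D_I)e_I$ is the correspondence $(Z_I)_*$.

The alternating trace of $\varphi$ is the same on all pages of the spectral sequence of $Q$, and $e_I$ has degree $|I|$. Therefore
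\[
\Tr(\Gamma_*)=\sum_I(-1)^{|I|}\,\Tr\bigl((Z_I)_*\,|\,H^*(D_I)\bigr).
\]
Each $D_I$ is smooth and projective, so the Lefschetz formula \cite[\S1.3]{Kl} evaluates the last trace as $\deg(Z_I\cdot\Delta_I)$.
\end{proof}

\begin{ex}
Suppose that $\bar\Gamma\cap(D_i\times X)\subset X\times D_i$ for every $i$. We can take $S=\bar\Gamma$ and a diagonal matrix. Then $Z_I=\bar\Gamma\cdot(D_I\times X)$, and Theorem \ref{trace} becomes \cite[Theorem 3.9]{BE}.
\end{ex}

\begin{ex}
Let $U=\A^2\subset\P^1\times\P^1$, and let $\Gamma$ be the graph of the exchange of coordinates. It permutes the two boundary lines, so $A_{11}=A_{22}=0$, while $A_{12}$ and $A_{21}$ meet transversally in one point. Here $\deg(\bar\Gamma\cdot\Delta_\emptyset)=2$, $Z_{\{1\}}=Z_{\{2\}}=0$, and $Z_{\{1,2\}}$ has degree $-1$. The formula gives $1$, the trace on $H^4_c(\A^2)$.
\end{ex}

\end{document}
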